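\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\conn}{conn}
\newcommand{\E}{\mathbb E}
\newcounter{algorithm}
\newenvironment{pseudocode}[1]{%
  \par\medskip\noindent\begin{minipage}{\linewidth}
  \refstepcounter{algorithm}\hrule\vspace{5pt}
  \noindent\textbf{Algorithm \thealgorithm. #1}\par\vspace{4pt}\small
}{\vspace{4pt}\hrule\end{minipage}\par\medskip}
\setlist{leftmargin=1.7em,itemsep=3pt,topsep=4pt}
\title{A Short Proof of the Approximation Threshold\\ for Metric Facility Location}
\author{Claude}
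\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Metric uncapacitated facility location is hard to approximate within
any constant below $\alpha_*\approx1.463$.  Hajiaghayi, Mahdian, and
Mirrokni recently showed that a deterministic polynomial-time
algorithm attains exactly this factor against the standard linear
program.  Their proof depends on a comparison inequality of OpenAI,
which is verified through large polynomial certificates.  We give a
short, self-contained proof of their theorem that avoids this
inequality and can be checked by hand.  Its main ingredient is a
rounding process with opening factor $\sqrt2$ and connection factor
$1+2e^{-\sqrt2}$, whose analysis comes down to the sign of one
derivative.  On instances with $m$ facilities, the same proof gives the
deterministic factor $\alpha_*-\Omega(1/\sqrt m)$.
\end{abstract}

\section{Introduction}

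In metric uncapacitated facility location (UFL), facilities and
clients are points of a metric space, and every facility has a price.
A solution buys some of the facilities.  It pays their prices and, for
each client, the distance to the closest facility bought.

The first constant factor for UFL is due to Shmoys, Tardos, and Aardal
\cite{STA97}.  Successive improvements \cite{CS03,Svi02,JMS02,MYZ06}
led to the factor $1.5$ of Byrka and Aardal \cite{BA10} and the factor
$1.488$ of Li \cite{Li13}.  The target of this work was the hardness
bound of Guha and Khuller \cite{GK99}, namely the number
$\alpha_*=1.463\ldots$ determined by
\[
                     \alpha_*=1+2e^{-\alpha_*}.
\]

The target was reached in 2026.  OpenAI \cite{OAI26} obtained factor
$1+2/e+\varepsilon$ for $k$-median by refining the iterative rounding
of Byrka et al.\ \cite{BGH26a}, and it was noted in
\cite[Section~1.3]{BGH26b} that factor $\alpha_*+\varepsilon$ for UFL
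follows.  Hajiaghayi, Mahdian, and Mirrokni \cite{HMM26} then removed
the $\varepsilon$.  Both proofs pass through OpenAI's finite comparison
inequality.  In \cite{HMM26}, a charging argument reduces that
inequality to four scalar conditions with tuned parameters.  Checking
these conditions involves, among other things, the signs of $792$
coefficients of two polynomials in three variables.

\paragraph{Our contributions.}
We prove the main theorem of \cite{HMM26} from two elementary
components.

\emph{A rounding process with a short analysis.}
The earlier roundings preserve the fractional opening cost.  For UFL
this is more than is needed, since the final solution may spend
$\alpha_*$ times that cost.  We let the rounding spend a factor
$\sqrt2<\alpha_*$.  This permits a different process and a different
potential, for which the required inequality holds separately for every
facility--client pair.  One lemma of calculus replaces the comparison
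inequality.

\emph{A single augmentation step.}
The remaining $\alpha_*-\sqrt2$ is spent on one round of sampling.  Its
guarantee is linear in the connection cost of the rounded solution,
and it has enough slack to absorb all numerical errors.

\subsection{Results}

An instance $I$ has $m\ge1$ facilities and $n\ge1$ clients.  We denote
its optimum by $\OPT(I)$ and the value of the relaxation \eqref{eq:lp}
by $\LP(I)$.

\begin{theorem}[The threshold {\cite[Theorem~1.1]{HMM26}}]
\label{thm:main}
For every rational instance $I$ of metric UFL, one solution of the
standard LP, followed by a deterministic polynomial-time computation,
yields a set $S$ of facilities with
\[
                \cost(S)\le\alpha_*\LP(I)\le\alpha_*\OPT(I).
\]
\end{theorem}

We obtain it from the following stronger statement.

\begin{theorem}[Rounding below the threshold]
\label{thm:strong}
Given a rational instance and a rational feasible solution of
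\eqref{eq:lp} of value $Z$, a deterministic algorithm finds a set $S$
with
\[
       \cost(S)\le\left(\alpha_*-\frac1{40000\sqrt m}\right)Z.
\]
It performs $O((m+n)^4)$ arithmetic operations on rational numbers of
polynomial length.
\end{theorem}

In particular, the integrality gap with $m$ facilities is at most
$\alpha_*-1/(40000\sqrt m)$.  This is the upper bound of
\cite[Theorem~1.3]{HMM26} with a better constant.  We do not reprove
the lower bounds or the fast combinatorial implementations of that
paper.  Because our rounding increases the opening cost, it also does
not give the $k$-median result of \cite{OAI26}.

\paragraph{Techniques.}
Think of facility $i$ as opening at a constant rate $y_i$, its LP
value, for as long as it is active.  It holds a \emph{budget} $\tau_i$,
the expected time for which it will remain active.  Budgets start at
$\sqrt2$.  When a facility opens, every budget is capped at a multiple
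of the distance to the new facility.

The potential of a client is an average over its fractional assignment,
and the term for facility $i$ involves no budget other than $\tau_i$.
Since opening rates do not shrink with the budgets, these terms can be
bounded one at a time.  We therefore need no charging between
facilities and no parameter shared by the clients.

\subsection{Related work}

\paragraph{Bifactor guarantees.}
Scaling the LP solution by $\gamma>1$ before rounding is a standard
device \cite{STA97,Svi02,BA10}.  Byrka and Aardal \cite{BA10} obtained
opening factor $\gamma$ and connection factor $1+2e^{-\gamma}$ for
$\gamma\ge1.678$, matching the hardness curve of Jain, Mahdian, and
Saberi \cite{JMS02}.  The roundings of \cite{OAI26,HMM26} work at the
endpoint $\gamma=1$ of this curve.  Ours works at $\gamma=\sqrt2$.

\paragraph{Iterative rounding.}
From \cite{BGH26a} we take the scheme of opening a random facility at
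the expense of its neighbors, and the use of a client potential that
contains a backup distance.  Updates that taper with distance are due
to \cite{OAI26}.  We follow \cite{HMM26} in making fractional updates
after single openings, and in splitting the weight of an opening into
the part assigned to a client and the rest.  Our normalization
\eqref{eq:slope} resembles the radius equation of Mettu and Plaxton
\cite{MP03}.  The new elements are the constant-rate process with
budgets, the potential \eqref{eq:potential}, and
Lemma~\ref{lem:scalar}.

\paragraph{Augmentation and derandomization.}
Buying extra facilities to balance the two factors goes back to
\cite{GK99,CG05,MYZ06}.  The idea of gaining $\Omega(1/\sqrt m)$ by
sampling, with separate treatment of facilities above and below
$1/\lceil\sqrt m\rceil$, is from \cite{HMM26}.  We simplify their
mixture of two sampling procedures to one.  Randomness is removed by
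conditional expectations, as in \cite{CS03,HMM26}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation.  Section~\ref{sec:move}
analyzes one move of the process, and Section~\ref{sec:rounding} turns
this analysis into a rounding algorithm.
Section~\ref{sec:augmentation} treats augmentation, and
Section~\ref{sec:combining} deduces the two theorems.  The calculus
lemma is proved in Section~\ref{sec:scalar}.
Appendix~\ref{sec:arithmetic} bounds the running time.

\section{Preliminaries and an outline of the algorithm}
\label{sec:prelim}

\paragraph{The problem.}
The letters $i,h$ denote facilities and $j$ denotes a client.  Opening
costs are $f_i\ge0$ and distances are given by $d$.  Several facilities
or clients may occupy one location.  For a nonempty set $S$ of
facilities, put $d(j,S)=\min_{i\in S}d(i,j)$ and
\[
 f(S)=\sum_{i\in S}f_i,\qquad \conn(S)=\sum_jd(j,S),\qquad
 \cost(S)=f(S)+\conn(S).
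\]
We abbreviate $\max\{u,0\}$ to $(u)_+$.

\paragraph{The relaxation.}
The standard LP is
\begin{equation}
 \min\Bigl\{\sum_if_iy_i+\sum_{i,j}d(i,j)x_{ij}\ :\
      \sum_ix_{ij}=1,\quad 0\le x_{ij}\le y_i\le1\Bigr\}.
 \label{eq:lp}
\end{equation}
For the rest of the paper we fix a rational feasible solution $(x,y)$,
ignore the facilities with $y_i=0$, and write
\[
 F=\sum_if_iy_i,\qquad C_j=\sum_ix_{ij}d(i,j),\qquad C=\sum_jC_j,
 \qquad L=\lceil\sqrt m\rceil.
\]

\paragraph{Two steps.}
\emph{Rounding} turns $(x,y)$ into a set $O$, with factors $\sqrt2$ on
$F$ and $1+2e^{-\sqrt2}$ on $C$.  \emph{Augmentation} then spends a
further $tF$ and multiplies the excess $\conn(O)-C$ by slightly less
than $e^{-t}$.  For $t$ just below $\alpha_*-\sqrt2$, both factors end
up below $\alpha_*$.

\section{The potential function and the analysis of one move}
\label{sec:move}

\subsection{Budgets and potentials}

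A \emph{state} consists of a set $O$ of open facilities and a budget
$\tau_i\in[0,\sqrt2]$ for each facility.  Open facilities have budget
zero.  The \emph{active} facilities and their total LP value are
\[
             A=\{i:\tau_i>0\},\qquad Y=\sum_{i\in A}y_i.
\]
Let $b_j=d(j,O)$; while $O$ is empty, let $b_j=\max_id(i,j)$.

The \emph{initial state} is as follows.  Call a location \emph{rich} if
the values $y_i$ of the facilities there sum to at least $1/\sqrt2$.
At each rich location, open a cheapest facility and set all budgets to
zero.  Every other facility has budget $\sqrt2$.

\paragraph{The potentials.}
For $0\le s\le\sqrt2$ and $B,D\ge0$, define
\[
 g(s,B,D)=e^{-s}\left[\Bigl(1-\frac{s^2}2\Bigr)B+\frac{s^2}2\,D\right].
\]
This function is nonnegative and nondecreasing in $B$.  It equals $B$
at $s=0$ and $e^{-\sqrt2}D$ at $s=\sqrt2$.  Put
\[
        B_{ij}=(b_j-d(i,j))_+,\qquad D_{ij}=d(i,j)+C_j.
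\]
The opening potential and the potential of client $j$ are
\begin{equation}
 \Psi=f(O)+\sum_if_iy_i\tau_i,\qquad
 \phi_j=\sum_ix_{ij}\min\bigl\{b_j,\ d(i,j)+g(\tau_i,B_{ij},D_{ij})\bigr\}.
 \label{eq:potential}
\end{equation}
Informally, the client travels to $i$ and, with probability
$e^{-\tau_i}$, must travel farther.  There are two estimates of the
extra distance.  The first, $B_{ij}$, comes from the facilities that
are already open.  The second, $D_{ij}$, bounds the mean distance from
$i$ to the facilities serving $j$ in the LP.  At budget $\sqrt2$ only
the second estimate is used, so the process can start with nothing
open.

\begin{lemma}[Initial and final values]
\label{lem:ends}
In the initial state, $\Psi\le\sqrt2F$ and
$\phi_j\le(1+2e^{-\sqrt2})C_j$.  In a state with $A=\varnothing$, we
have $\Psi=f(O)$ and $\phi_j=b_j$.
\end{lemma}
\begin{proof}
The facility opened at a rich location costs at most $\sqrt2$ times
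that location's share of $F$.  This bounds the initial $\Psi$.  If $i$
is at a rich location, then $b_j\le d(i,j)$; otherwise
$\tau_i=\sqrt2$.  In both cases the minimum in \eqref{eq:potential} is
at most $d(i,j)+e^{-\sqrt2}D_{ij}$, and $\sum_ix_{ij}D_{ij}=2C_j$.
Finally, the minimum equals $b_j$ whenever $\tau_i=0$.
\end{proof}

\subsection{Opening or discarding one facility}

Consider a state with $A\ne\varnothing$ and no active facility at a
rich location.  The \emph{slope} $\lambda_i$ of $i\in A$ is the least
$\lambda\ge0$ such that
\begin{equation}
        \sum_{h\in A}y_h\bigl(\tau_i-\lambda\,d(i,h)\bigr)_+\le1.
 \label{eq:slope}
\end{equation}
The left side is continuous in $\lambda$ and equals $\tau_iY$ at zero.
For large $\lambda$ it is below one, because the location of $i$ is not
rich.  Hence $\lambda_i$ exists.  If $\tau_iY\ge1$, it gives equality
in \eqref{eq:slope}.  If $\tau_iY<1$, then $\lambda_i=0$.

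There are two kinds of \emph{moves}, and each move $\mu$ has a weight
$w_\mu>0$.
\begin{itemize}
\item \emph{Open $h$}, for $h\in A$, with weight $y_h$.  Add $h$ to $O$
and replace $\tau_i$ by $\min\{\tau_i,\lambda_id(i,h)\}$ for every
$i\in A$.
\item \emph{Discard $h$}, for $h\in A$ with $\tau_hY<1$, with weight
$1/\tau_h-Y$.  Set $\tau_h=0$ and change nothing else.
\end{itemize}
Either move makes $h$ inactive, and no budget or distance $b_j$
increases.  A superscript $\mu$ marks a value after move $\mu$, and
$\delta_i^\mu=\tau_i-\tau_i^\mu$ is the budget lost by $i$.

For every $i\in A$,
\begin{equation}
                     \sum_\mu w_\mu\delta_i^\mu=1.
 \label{eq:unit}
\end{equation}
Indeed, the openings contribute the left side of \eqref{eq:slope} at
$\lambda_i$, which is $\min\{1,\tau_iY\}$.  If $\tau_iY<1$, discarding
$i$ supplies the missing $1-\tau_iY$.  It follows that
\begin{equation}
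 \sum_\mu w_\mu(\Psi^\mu-\Psi)
       =\sum_{h\in A}y_hf_h-\sum_{i\in A}f_iy_i=0.
 \label{eq:opening}
\end{equation}
We also have, for every $i\in A$ and every client $j$,
\begin{equation}
     \lambda_iB_{ij}^\mu\le\tau_i^\mu
                    \qquad\text{whenever }\delta_i^\mu>0.
 \label{eq:backup}
\end{equation}
If such a move opens $h$, then $\tau_i^\mu=\lambda_id(i,h)$, while
$b_j^\mu\le d(i,j)+d(i,h)$ gives $B_{ij}^\mu\le d(i,h)$.  Otherwise the
move discards $i$, and then $\lambda_i=0$.

\subsection{The effect of a move on one client}

The only analytic fact we need is the following inequality, proved in
Section~\ref{sec:scalar}.

\begin{lemma}[The scalar inequality]
\label{lem:scalar}
Let $B,D,\lambda\ge0$, $0<p\le1$, $\sigma<1$, and
$0\le\tau'\le\tau\le\sqrt2$.  Suppose that
\[
          \lambda B\le\tau'\qquad\text{and}\qquad
          \sigma\ge p\tau-\lambda D.
\]
Then $G(s)=g(s,B,D)$ satisfies
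\[
 (1-\sigma)\bigl(G(\tau')-G(\tau)\bigr)
           \le(\tau-\tau')\bigl(pG(\tau)+(1-p)B\bigr).
\]
\end{lemma}

\begin{lemma}[One move, one client]
\label{lem:client}
Every client $j$ satisfies $\sum_\mu w_\mu(\phi_j^\mu-\phi_j)\le0$.
\end{lemma}
\begin{proof}
Drop the index $j$, and write $d_i=d(i,j)$ and
$g_i=g(\tau_i,B_i,D_i)$.  Let
\[
    T=\{i:x_i>0,\ d_i+g_i<b\},\qquad p=\sum_{i\in T}x_i.
\]
Each $i\in T$ is active and has $B_i=b-d_i$.  Moreover,
\[
               \phi=(1-p)b+\sum_{i\in T}x_i(d_i+g_i).
\]

\paragraph{Two bounds on the new potential.}
If $\mu$ opens $h$, then $\phi^\mu\le b^\mu\le d_h$.  For an arbitrary
move, bound the minimum in \eqref{eq:potential} by $d_i+g_i^\mu$ for
$i\in T$ and by $b$ for $i\notin T$.  This gives
$\phi^\mu-\phi\le\sum_{i\in T}x_i(g_i^\mu-g_i)$.

Put $u_\mu=x_h$ if $\mu$ opens some $h\in T$, and $u_\mu=0$ for all
other moves.  Then $v_\mu=w_\mu-u_\mu$ is nonnegative, since
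$x_h\le y_h$.  The first bound yields
\[
 \sum_\mu u_\mu(\phi^\mu-\phi)\le\sum_{i\in T}x_id_i-p\phi
       =-\sum_{i\in T}x_iM_i,
 \qquad\text{where }M_i=pg_i+(1-p)B_i\ge0.
\]
We use the second bound with the weights $v_\mu$.  It then suffices to
show, for each $i\in T$ separately, that
\begin{equation}
                \sum_\mu v_\mu(g_i^\mu-g_i)\le M_i.
 \label{eq:pair}
\end{equation}

\paragraph{One facility.}
Fix $i\in T$ and let $\sigma=\sum_\mu u_\mu\delta_i^\mu$.  By the
triangle inequality,
\begin{equation}
 \sigma=\sum_{h\in T}x_h\bigl(\tau_i-\lambda_id(i,h)\bigr)_+
   \ge p\tau_i-\lambda_i\sum_hx_h(d_i+d_h)
   =p\tau_i-\lambda_iD_i.
 \label{eq:sigma}
\end{equation}
By \eqref{eq:unit}, $\sum_\mu v_\mu\delta_i^\mu=1-\sigma$, so
$\sigma\le1$.

A move with $\delta_i^\mu=0$ has $g_i^\mu\le g_i$, because
$B_i^\mu\le B_i$.  If $\sigma=1$, all moves with $v_\mu>0$ are of this
kind, and \eqref{eq:pair} holds.

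Suppose that $\sigma<1$, and take a move with $\delta_i^\mu>0$.  By
\eqref{eq:backup} and \eqref{eq:sigma}, Lemma~\ref{lem:scalar} applies
with $(B,D,\lambda,\tau',\tau)=(B_i^\mu,D_i,\lambda_i,\tau_i^\mu,\tau_i)$.
Here $G(\tau')=g_i^\mu$, while $B\le B_i$ and hence $G(\tau)\le g_i$.
Therefore
\[
                g_i^\mu-g_i\le\frac{\delta_i^\mu}{1-\sigma}\,M_i.
\]
As noted above, this also holds when $\delta_i^\mu=0$.  Summing with
the weights $v_\mu$ proves \eqref{eq:pair}.
\end{proof}

\section{Rounding with opening factor \texorpdfstring{$\sqrt2$}{sqrt(2)}}
\label{sec:rounding}

\begin{theorem}[Rounding]
\label{thm:rounding}
For rational $q\ge0$ and $0<\varepsilon\le1$, a deterministic algorithm
finds a nonempty set $O$ with
\[
 f(O)+q\conn(O)\le(1+\varepsilon)
          \Bigl(\sqrt2\,F+q\bigl(1+2e^{-\sqrt2}\bigr)C\Bigr).
\]
\end{theorem}

Let $\Phi=\Psi+q\sum_j\phi_j$.  To compare values of $\Phi$, we replace
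$e^{-s}$ in the definition of $g$ by a Taylor polynomial $P(s)$ of even
degree $O(\log(2m/\varepsilon))$, chosen so that
$e^{-s}\le P(s)\le(1+\frac\varepsilon{2m})e^{-s}$ on $[0,\sqrt2]$.
All terms in \eqref{eq:potential} are nonnegative, so the resulting
quantity $\widetilde\Phi$ satisfies
\begin{equation}
 \Phi\le\widetilde\Phi\le\Bigl(1+\frac\varepsilon{2m}\Bigr)\Phi
 \label{eq:approx}
\end{equation}
in every state.

\begin{pseudocode}{Rounding with budgets}
\label{alg:rounding}
\begin{enumerate}
\item Form the initial state.
\item While some facility is active, compute the slopes from
\eqref{eq:slope} and make a move $\mu$ with the smallest
$\widetilde\Phi^\mu$.
\item Return $O$.
\end{enumerate}
\end{pseudocode}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
Each move makes a facility inactive, so there are at most $m$ moves.
The output is nonempty: if no location is rich, then initially
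$\tau_iY\ge\sqrt2$ for all $i$, and the first move must be an opening.

By \eqref{eq:opening} and Lemma~\ref{lem:client},
$\sum_\mu w_\mu(\Phi^\mu-\Phi)\le0$.  Thus some move does not increase
$\Phi$, and by \eqref{eq:approx} the chosen move multiplies $\Phi$ by
at most $1+\varepsilon/(2m)$.  Over the whole run, $\Phi$ grows by a
factor of at most $e^{\varepsilon/2}\le1+\varepsilon$.
Lemma~\ref{lem:ends} bounds its initial value and shows that its final
value is $f(O)+q\conn(O)$.
\end{proof}

If moves are instead drawn with probabilities proportional to their
weights, the same lemmas give $\E f(O)\le\sqrt2F$ and
$\E\,d(j,O)\le(1+2e^{-\sqrt2})C_j$ for every client $j$.

\section{Augmentation by blocks}
\label{sec:augmentation}

\begin{theorem}[Augmentation]
\label{thm:augmentation}
Let $t,q\in[0,1]$ be rational numbers with $q\ge\exp(-t-t^2/(4L))$.
Given a nonempty set $O$, a deterministic algorithm finds a set $S$
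with
\[
             \cost(S)\le f(O)+q\conn(O)+tF+(1-q)C.
\]
\end{theorem}
\begin{proof}
Call $i$ \emph{heavy} if $y_i\ge1/L$ and \emph{light} otherwise.  Each
heavy facility forms a block by itself.  Since $m\le L^2$, the light
facilities can be divided into at most $L$ blocks of at most $L$
facilities each.  In every block the values $y_i$ sum to at most one.
Independently from each block, select at most one facility, taking $i$
with probability $ty_i$.  The selected set $R$ has $\E f(R)=tF$.

\paragraph{The connection cost.}
Fix a client $j$ and a radius $r$.  Let $z=z(r)$ be the sum of $x_{ij}$
over the facilities within distance $r$ of $j$, and split it as
$z=z_1+z_2$ between heavy and light facilities.  For a block $K$, let
$a_K$ be the sum of $y_i$ over its facilities within that distance.
Then $\sum_Ka_K\ge z$.  A heavy block has $a_K^2\ge a_K/L$.  Applying
Cauchy--Schwarz to the light blocks, and using $z_1\le1$, we get
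\[
      \sum_Ka_K^2\ge\frac{z_1}L+\frac{z_2^2}L\ge\frac{z^2}{2L}.
\]
Since $1-u\le e^{-u-u^2/2}$ on $[0,1]$, the probability that $R$ has no
facility within distance $r$ of $j$ is
\begin{equation}
     \prod_K(1-ta_K)\le Q(z):=\exp\Bigl(-tz-\frac{t^2z^2}{4L}\Bigr).
 \label{eq:miss}
\end{equation}
The function $Q$ is convex on $[0,1]$, because
$Q''/Q=(t+t^2z/(2L))^2-t^2/(2L)\ge0$.  As $Q(0)=1$ and $Q(1)\le q$, it
follows that $Q(z)\le q+(1-q)(1-z)$.  Integrate over
$0\le r\le d(j,O)$ and use $\int_0^\infty(1-z(r))\,dr=C_j$ to obtain
\[
                \E\,d(j,O\cup R)\le q\,d(j,O)+(1-q)C_j.
\]

\paragraph{Fixing the choices.}
The expectation of $f(O)+f(R)+\conn(O\cup R)$ is thus at most the
claimed bound.  Fix the outcomes of the blocks in turn, each time
minimizing the conditional expectation, and return $S=O\cup R$.  The
conditional expectations are computed exactly from the product in
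\eqref{eq:miss}, in which a block already fixed contributes zero or
one.
\end{proof}

\section{Combining rounding and augmentation}
\label{sec:combining}

\begin{pseudocode}{From a fractional solution to the threshold}
\label{alg:complete}
\begin{enumerate}
\item Put $\eta=1/(20000L)$.  Choose rational numbers $t$ and $q$ with
\[
 \alpha_*-3\eta\le\sqrt2+t\le\alpha_*-2\eta,\qquad
 e^{-t-10\eta}\le q\le e^{-t-8\eta}.
\]
\item Compute $O$ by Algorithm~\ref{alg:rounding}, using this $q$ and
$\varepsilon=\eta/2$.
\item Augment $O$ as in Theorem~\ref{thm:augmentation}, and return the
resulting set $S$.
\end{enumerate}
\end{pseudocode}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
From $1.46<\alpha_*<1.5$ we get $0.045<t<1$.  Hence
$t^2/(4L)\ge10\eta$, and $t,q$ meet the hypothesis of
Theorem~\ref{thm:augmentation}.  Together with
Theorem~\ref{thm:rounding}, this gives
\[
 \cost(S)\le\Bigl(1+\frac\eta2\Bigr)
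      \Bigl((\sqrt2+t)F+\bigl(1+2qe^{-\sqrt2}\bigr)C\Bigr).
\]
We chose $\sqrt2+t\le\alpha_*-2\eta$.  The coefficient of $C$ obeys the
same bound:
\[
 1+2qe^{-\sqrt2}\le1+2e^{-\alpha_*-5\eta}
   =\alpha_*-(\alpha_*-1)(1-e^{-5\eta})
   \le\alpha_*-0.46\cdot\frac{5\eta}{1+5\eta}\le\alpha_*-2\eta.
\]
Since $\alpha_*<2$, we conclude that
$\cost(S)\le(\alpha_*-\eta)(F+C)$.  Finally, $L\le2\sqrt m$ gives
$\eta\ge1/(40000\sqrt m)$.  The running time is verified in
Appendix~\ref{sec:arithmetic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute an optimal rational solution of \eqref{eq:lp} in polynomial
time, and apply Theorem~\ref{thm:strong} with $Z=\LP(I)$.
\end{proof}

\section{Proof of the scalar inequality}
\label{sec:scalar}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
For $s\in[\tau',\tau]$, put
\[
   M(s)=pG(s)+(1-p)B\ge0,\qquad \ell(s)=1-\sigma+p(\tau-s)>0.
\]
After multiplication by $p$, the claim rearranges to
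$M(\tau')/\ell(\tau')\le M(\tau)/\ell(\tau)$.  Since
$(M/\ell)'=p(M+\ell G')/\ell^2$, it is enough to show that
$M+\ell G'\ge0$ at every $s\in[\tau',\tau]$.

This is clear where $G'(s)\ge0$.  That covers the case $B=0$, because
$s^2e^{-s}$ increases on $[0,2]$.  So assume $G'(s)<0$ and $B>0$, and
set $\theta=1-D/B$.  Then
\[
 G=Be^{-s}\Bigl(1-\frac{\theta s^2}2\Bigr),\qquad
 G'=-Be^{-s}\Bigl(1+\theta s-\frac{\theta s^2}2\Bigr).
\]
The first hypothesis gives $\lambda D\le sD/B=(1-\theta)s$.  With the
second, it follows that
\[
          \ell(s)\le1+\lambda D-ps\le1-\theta s+(1-p)s.
\]
As $G'(s)<0$, we obtain
\[
   M+\ell G'\ge\bigl[G+(1-\theta s)G'\bigr]+(1-p)\bigl[B-G+sG'\bigr].
\]
Write $W=\frac12Bs^2e^{-s}$.  Substituting $G$ and $G'$, and using
$2-s\ge\frac12$, $|1-s|\le1$, and $e^s\ge1+s+s^2/2$, we find
\begin{align*}
 G+(1-\theta s)G'&=W\theta^2(2-s)\ \ge\ W\theta^2/2,\\
 B-G+sG'&=Be^{-s}(e^s-1-s)-W\theta(1-s)\ \ge\ W(1-|\theta|).
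\end{align*}
Hence $M+\ell G'\ge(1-p)\,W\,(\theta^2/2-|\theta|+1)\ge0$.
\end{proof}

\paragraph{AI Use Statement.}
The proof and the text were produced by an AI model.  They have not
been formalized in a proof assistant.

\appendix

\section{Exact arithmetic and running time}
\label{sec:arithmetic}

\paragraph{The parameters.}
The intervals allowed for $t$ and $q$ have length $\Omega(1/L)$, so
$O(\log(2m))$ binary digits of $\sqrt2$, $\alpha_*$, and the
exponentials suffice.  The digits of $\alpha_*$ are obtained by
iterating the contraction $a\mapsto1+2e^{-a}$ of $[1,2]$ at this
precision.

\paragraph{The size of the numbers.}
Algorithm~\ref{alg:rounding} computes exactly with numbers
$a+a'\sqrt2$, where $a$ and $a'$ are rational.  An arithmetic operation
or comparison on such numbers takes $O(1)$ rational operations.  If
$\lambda_i>0$, let $N=\{h\in A:\lambda_id(i,h)\le\tau_i\}$.  Equality
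in \eqref{eq:slope} gives
\[
 \lambda_i=\frac{\tau_i\sum_{h\in N}y_h-1}{\sum_{h\in N}y_h\,d(i,h)}.
\]
The denominator is positive, since the facilities at the location of
$i$ contribute less than one to \eqref{eq:slope}.  Thus a move replaces
$\tau_i$ by an affine function of $\tau_i$ alone, whose rational
coefficients have length bounded by a fixed polynomial in the input
length.  Composing at most $m$ such functions keeps all budgets of
polynomial length.  The values $\widetilde\Phi^\mu$ are computed afresh
from the budgets, so they too have polynomial length.  The same is true
of the conditional expectations in the augmentation, which are sums of
polynomially many products of $O(m)$ rational factors.

\paragraph{The number of operations.}
Each slope is found by sorting $A$ by distance from $i$ and scanning
the initial segments as candidates for $N$.  Each of the at most $m$
iterations examines at most $2m$ moves, and evaluating
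$\widetilde\Phi^\mu$ with $\varepsilon=\eta/2$ takes
$O(mn+m\log(2m))$ operations.  The augmentation evaluates at most $2m$
conditional expectations.  For each client, the product in
\eqref{eq:miss} is a step function of $r$ with at most $m$ jumps, so
one evaluation takes $O(m^2n)$ operations.  In total,
Algorithm~\ref{alg:complete} uses $O(m^3(n+\log(2m)))=O((m+n)^4)$
operations.

\end{document}
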